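\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\F}{{\mathcal F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[PRODUCT SEPARABILITY IN GFERF HYPERBOLIC GROUPS]{A SHORT PROOF OF PRODUCT SEPARABILITY IN GFERF HYPERBOLIC GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Minasyan proved that if all quasiconvex subgroups of a hyperbolic group are closed in the profinite topology, then so are
all finite products of such subgroups. We derive this theorem from an elementary observation about the farthest term in a
chain of quasiconvex sets. The proof uses no quasigeodesics and no normal forms, and it quotes no combination theorem.
\end{abstract}

\keywords{Hyperbolic groups, profinite topology, quasiconvex subgroups, GFERF}
\subjclass[2020]{Primary 20F67, Secondary 20E26.}

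\maketitle

\section{Introduction}

The cosets of the finite index normal subgroups of a group $G$ form a basis of its {\it profinite topology}. The closed
sets of this topology are called {\it separable}. Explicitly, $P\subseteq G$ is separable if for each $g\notin P$ some finite
index normal subgroup $N$ satisfies $g\notin PN$.

Finitely generated subgroups are separable in free groups, by M. Hall \cite{Hall}, and in surface groups, by Scott
\cite{Scott}. Confirming a conjecture of Pin and Reutenauer \cite{PR}, Ribes and Zalesski\u{\i} \cite{RZ} extended Hall's
theorem to products of finitely many finitely generated subgroups; see \cite{Zhai} for a recent proof and further references.

A word hyperbolic group is {\it GFERF} (or QCERF) when all of its quasiconvex subgroups are separable. Hyperbolic groups
acting geometrically on CAT(0) cube complexes are examples \cite{Agol,HW}. On the other hand, a hyperbolic group that is
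not even residually finite has recently been announced \cite{OAI}. After work of Gitik \cite{Git2} on double cosets,
Minasyan obtained the following generalization of the Ribes--Zalesski\u{\i} theorem. Our purpose is to give it a simpler proof.

\begin{thm}[{\cite[Thm. 1.1]{Min}}] \label{main}
Let $G_1,\dots,G_s$, $s\ge 1$, be quasiconvex subgroups of a GFERF word hyperbolic group $G$. Then $G_1G_2\cdots G_s$ is a
separable subset of $G$.
\end{thm}

The theorem was extended to relatively hyperbolic groups by Minasyan and Mineh \cite{MM}, and to Morse local-to-global
groups by Mineh and Spriano \cite{MS}. Shepherd \cite{Shep} proved an analogue for virtually special groups by cubical
methods. The shortest proofs of Theorem \ref{main} that we know are those of \cite{Min} and \cite{MS}, and they have the
same ingredients. Each factor of a word is made shortest modulo the intersection of two consecutive subgroups, and a
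counting argument bounds the cancellation between such factors. A local-to-global theorem then turns words with long
factors into quasigeodesics. A combination theorem, which relies on the stability of quasigeodesics, supplies new quasiconvex
subgroups. Finally, one runs through a sequence of finite index subgroups and splits into cases according to which
factors stay bounded.

We work with chains of cosets instead of words, and replace these ingredients by one fact (Lemma \ref{peak}): {\it in a
chain of quasiconvex sets, the two neighbors of the term farthest from a base point are close to each other}. It follows
from a single application of Gromov's four point inequality. We use it twice, first to see that a certain subgroup is
quasiconvex, and then to separate a given element from the product. Intersections of the subgroups $G_i$ play no role, and
in the inductive step one finite index subgroup is chosen at the outset.

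Several ideas are borrowed. The plan of the induction is Minasyan's \cite{Min}: enlarge $G_{s-1}G_s$ to $G_{s-1}KG_s$, where
$K$ is generated by finite index subgroups of the two factors, and apply the induction hypothesis both to the enlarged
product and to products with one factor frozen. As in \cite{MS}, the case $s=2$ is part of the inductive step. The
quasiconvexity of $K$, which we prove, is a form of Gitik's combination theorem \cite{Git1}; compare Baker and Cooper
\cite{BC}. Using separability to keep cosets far apart goes back to \cite{Scott}, and appears as condition (C2) in
\cite{MM}. Our chains resemble the routes of \cite{Shep}. The estimate in Lemma \ref{peak} is a variant of the one behind
the Helly theorem of Chepoi, Dragan and Vax\`es \cite[Lemma 4]{CDV}, and the proof of Lemma \ref{union} imitates the usual
argument for local geodesics \cite[III.H.1.13]{BH}. Our contribution is to show that this Helly-type estimate provides all
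the geometry that the induction needs.

\section{Auxiliary facts}

Let $G$ be a hyperbolic group with the word metric $d$ of a finite generating set. Write $|g|=d(1,g)$, and denote the
Gromov product by
$$(x|y)_w=\tfrac12\bigl(d(w,x)+d(w,y)-d(x,y)\bigr).$$
We need only two standard forms of the definition of hyperbolicity \cite[III.H.1.17, III.H.1.22]{BH}: there is
$\delta\ge0$ such that geodesic triangles in the Cayley graph are $\delta$-thin and
\begin{equation} \label{four}
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta \quad\text{for all } w,x,y,z\in G.
\end{equation}

A non-empty set $X\subseteq G$ is {\it quasiconvex} if the geodesics with both ends in $X$ stay within a uniformly bounded
distance of $X$. Equivalently, for some $\varepsilon\ge0$,
\begin{equation} \label{qc}
(x|y)_w\ge d(w,X)-\varepsilon \quad\text{for all } x,y\in X \text{ and } w\in G.
\end{equation}
Indeed, by thinness a geodesic from $x$ to $y$ passes within $(x|y)_w+\delta$ of $w$; conversely, $(x|y)_w=0$ when $w$ lies
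on such a geodesic. We call $X$ {\it $\varepsilon$-quasiconvex} if (\ref{qc}) holds. Left translations preserve this
condition. A set at Hausdorff distance at most $\rho$ from $X$ satisfies it with $\varepsilon+3\rho$, and so is quasiconvex too.

\begin{rem} \label{insert}
Suppose that all products of $m$ quasiconvex subgroups of $G$ are separable. Then so is $f_0H_1f_1\cdots H_mf_m$, for any
$f_j\in G$ and any quasiconvex subgroups $H_j$. For this set is a translate of a product of conjugates of the $H_j$, and a
conjugate $fH_jf^{-1}$ is quasiconvex, being within Hausdorff distance $|f|$ of $fH_j$.
\end{rem}

For the two lemmas below, fix $\varepsilon\ge0$ and an integer $t>4\delta$, and put
\begin{equation} \label{R}
R=4\varepsilon+4\delta+2t.
\end{equation}
A {\it chain} joining $X_1$ to $X_n$ is a sequence $X_1,\dots,X_n$, $n\ge1$, of $\varepsilon$-quasiconvex sets in which
consecutive terms intersect. It is {\it sparse} if $d(X_{i-1},X_{i+1})>R$ whenever $1<i<n$. Here the distance between two
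sets is the least distance between their points.

\begin{lemma} \label{peak}
Let $X_1,\dots,X_n$ be a chain with $n\ge3$. Suppose that, for some $w\in G$, both $d(w,X_1)$ and $d(w,X_n)$ are at most
$d(w,X_1\cup\dots\cup X_n)+t$. Then the chain is not sparse.
\end{lemma}

\begin{proof}
Among the indices $1<i<n$ choose one maximizing $d(w,X_i)$, and let $p$ be a point of $X_i$ nearest to $w$. Let $X'$ be
either of $X_{i-1}$, $X_{i+1}$. It suffices to show that $d(p,X')\le R/2$.

By the choice of $i$, or by the hypothesis if $X'$ is an end term, some $p'\in X'$ satisfies $d(w,p')\le d(w,p)+t$. Take
$q\in X_i\cap X'$. Applying (\ref{qc}) to $X_i$ gives
$$(w|q)_p=d(w,p)-(p|q)_w\le\varepsilon .$$
So, by (\ref{four}), one of $(w|p')_p$ and $(p'|q)_p$ is at most $\varepsilon+\delta$. But the choice of $p'$, and
(\ref{qc}) for $X'$, give
$$(w|p')_p\ge\tfrac12\bigl(d(p,X')-t\bigr),\qquad (p'|q)_p\ge d(p,X')-\varepsilon .$$
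Either way, $d(p,X')\le2\varepsilon+2\delta+t=R/2$.
\end{proof}

\begin{lemma} \label{union}
Let $\F$ be a family of $\varepsilon$-quasiconvex sets, any two of which are joined by a sparse chain in $\F$. Then the
union $Y$ of $\F$ is quasiconvex.
\end{lemma}

\begin{proof}
On a geodesic with ends in $Y$, choose a vertex $w$ maximizing $D=d(w,Y)$. We show that
$D\le\max\{t,\varepsilon+2\delta\}$. If $D>t$, the geodesic has vertices $w_1,w_2$ on opposite sides of $w$, each at
distance $t$ from it. For $j=1,2$ pick $Z_j\in\F$ and $y_j\in Z_j$ with $d(w_j,y_j)\le D$. Then $d(w,Z_j)\le D+t$, so by
Lemma \ref{peak} a sparse chain in $\F$ joining $Z_1$ to $Z_2$ has at most two terms. Hence there is a point
$q\in Z_1\cap Z_2$.

Since $d(w,y_j)\ge D\ge d(w_j,y_j)$, we have $(w_j|y_j)_w\ge t/2$. Also $(y_j|q)_w\ge D-\varepsilon$ by (\ref{qc}).
Therefore (\ref{four}) yields
$$0=(w_1|w_2)_w\ge\min_{j=1,2}\,(w_j|q)_w-\delta\ge\min\{t/2,\,D-\varepsilon\}-2\delta .$$
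As $t/2>2\delta$, this forces $D\le\varepsilon+2\delta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
We argue by induction on $s$, the case $s=1$ being the GFERF hypothesis. Let $s\ge2$, and write $P=G_1\cdots G_s$,
$A=G_{s-1}$, $B=G_s$. We may assume $A\ne B$, since otherwise $P$ is a product of $s-1$ quasiconvex subgroups. Given
$g\notin P$, we shall find a separable set that contains $P$ but not $g$.

Choose $\varepsilon$ so that all the $G_i$, and hence all their left cosets, are $\varepsilon$-quasiconvex. Choose an
integer $t>\max\{4\delta,|g|\}$, and define $R$ by (\ref{R}). Let $S$ be the union of the finitely many sets
$$G_1\cdots G_{i-1}\,u\,G_{i+1}\cdots G_s,\qquad 1<i<s,\quad u\in G_{i-1}G_iG_{i+1},\quad |u|\le R$$
(so $S=\emptyset$ if $s=2$). Then $S\subseteq P$, and $S$ is separable by the induction hypothesis and Remark \ref{insert}.
Since $A$ and $B$ are also separable, and balls in $G$ are finite, there is a finite index normal subgroup $N$ of $G$ such that
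\begin{itemize}
\item[(a)] $g\notin SN$;
\item[(b)] every element of $AN\setminus A$ or of $BN\setminus B$ has length greater than $R$.
\end{itemize}
Define
$$K=\langle A\cap N,\,B\cap N\rangle\le N,\qquad P'=G_1\cdots G_{s-2}\,AKB\supseteq P .$$

\smallskip
{\bf Step 1.} {\it The set $P'$ is separable.}

Let $\F$ consist of the cosets $kA$ and $kB$, $k\in K$. Being joined by a chain in $\F$ is an equivalence relation on $\F$,
invariant under left translation by $K$. The sets $A$ and $B$ are equivalent, and each generator of $K$ fixes one of them.
So their class is $K$-invariant, and is therefore all of $\F$.

Two distinct cosets $kA,k'A\in\F$ are more than $R$ apart. Indeed, if $x\in kA$ and $y\in k'A$, then $x^{-1}y$ lies in
$ANA=AN$ but not in $A$, so (b) applies. The same holds for cosets of $B$. A shortest chain in $\F$ between two given members
has pairwise distinct terms, so it alternates between cosets of $A$ and cosets of $B$. It is therefore sparse.

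By Lemma \ref{union}, the set $KA\cup KB$ is quasiconvex. Choose finite sets $E,F$ with $A=(A\cap N)E=E(A\cap N)$ and
$B=(B\cap N)F$. Then $K\subseteq KA\cup KB=KE\cup KF$, so $K$ is at finite Hausdorff distance from this set and is
quasiconvex as well. Now $P'=G_1\cdots G_{s-2}\,EKF$ is a finite union of sets that are separable by the induction
hypothesis and Remark \ref{insert}.

\smallskip
{\bf Step 2.} {\it The set $P'$ does not contain $g$.}

Suppose that $g\in hkB$, where $k\in K$ and $h=h_1\cdots h_{s-1}$ with $h_i\in G_i$. The cosets
$X_i=h_1\cdots h_{i-1}G_i$, $1\le i\le s-1$, form a chain from $X_1=G_1$ to $X_{s-1}=hA$. Continue it by the $h$-translate
$X_{s-1},X_s,\dots,X_n$ of a shortest chain in $\F$ from $A$ to $kB$. By Step 1 this last part is sparse, and $X_s=hk'B$
for some $k'\in K$. As $k,k'\in N$, we have
\begin{equation} \label{end}
g\in X_n=hkB\subseteq X_sN .
\end{equation}
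Since $X_1,\dots,X_s$ is a chain of left cosets of $G_1,\dots,G_s$,
\begin{equation} \label{walk}
X_l\subseteq x\,G_j\cdots G_l \quad\text{whenever } 1\le j\le l\le s \text{ and } x\in X_j .
\end{equation}
In particular $X_s\subseteq P$. So $g\notin X_s$, and $n>s\ge2$.

We have $1\in X_1$, $g\in X_n$ and $|g|\le t$, so Lemma \ref{peak} applies with $w=1$. It gives an index $1<i<n$ and
points $x\in X_{i-1}$, $xu\in X_{i+1}$ with $|u|\le R$. Because $X_{s-1},\dots,X_n$ is sparse, $i<s$. By (\ref{walk}),
$$x\in G_1\cdots G_{i-1},\qquad u\in G_{i-1}G_iG_{i+1},\qquad X_s\subseteq xu\,G_{i+1}\cdots G_s .$$
Thus $X_s\subseteq S$, and (\ref{end}) gives $g\in SN$, contrary to (a).

\smallskip
So $P'$ is a separable set containing $P$ and missing $g$. As $g\notin P$ was arbitrary, $P$ is separable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, {\it The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning,
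Doc. Math. {\bf 18} (2013), 1045--1087.

\bibitem{BC} M. Baker, D. Cooper, {\it A combination theorem for convex hyperbolic manifolds, with applications to
surfaces in $3$-manifolds}, J. Topol. {\bf 1} (2008), 603--642.

\bibitem{BH} M. Bridson, A. Haefliger, {\it Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CDV} V. Chepoi, F. Dragan, Y. Vax\`es, {\it Core congestion is inherent in hyperbolic networks},
Proc. SODA 2017; numbering as in arXiv:1605.03059.

\bibitem{Git1} R. Gitik, {\it Ping-pong on negatively curved groups}, J. Algebra {\bf 217} (1999), 65--72.

\bibitem{Git2} R. Gitik, {\it On the profinite topology on negatively curved groups}, J. Algebra {\bf 219} (1999), 80--86.

\bibitem{HW} F. Haglund, D. Wise, {\it Special cube complexes}, Geom. Funct. Anal. {\bf 17} (2008), 1551--1620.

\bibitem{Hall} M. Hall, Jr., {\it Coset representations in free groups}, Trans. Amer. Math. Soc. {\bf 67} (1949), 421--432.

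\bibitem{Min} A. Minasyan, {\it Separable subsets of GFERF negatively curved groups}, J. Algebra {\bf 304} (2006),
1090--1100; arXiv:math/0502101.

\bibitem{MM} A. Minasyan, L. Mineh, {\it Quasiconvexity of virtual joins and separability of products in relatively
hyperbolic groups}, arXiv:2207.03362.

\bibitem{MS} L. Mineh, D. Spriano, {\it Separability in Morse local-to-global groups}, arXiv:2308.11603.

\bibitem{OAI} OpenAI, {\it A torsion-free hyperbolic group that is not residually finite}, preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem{PR} J.-E. Pin, C. Reutenauer, {\it A conjecture on the Hall topology for the free group},
Bull. London Math. Soc. {\bf 23} (1991), 356--362.

\bibitem{RZ} L. Ribes, P. Zalesski\u{\i}, {\it On the profinite topology on a free group},
Bull. London Math. Soc. {\bf 25} (1993), 37--43.

\bibitem{Scott} P. Scott, {\it Subgroups of surface groups are almost geometric},
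J. London Math. Soc. (2) {\bf 17} (1978), 555--565.

\bibitem{Shep} S. Shepherd, {\it Product separability for special cube complexes}, arXiv:2412.08248.

\bibitem{Zhai} Z. Zhai, {\it The Ribes--Zalesski\u{\i} product theorem via foldings and extensions}, arXiv:2509.06877.

\end{thebibliography}

\end{document}
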